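\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ls}{(\!(t)\!)}
\newcommand{\ps}{[[t]]}
\newcommand{\lp}{[t^{\pm1}]}
\newcommand{\GG}{\mathbb G}
\newcommand{\Aff}{\mathbf A}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\ol}{\overline}

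\title{Torsors over Laurent series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an affine group scheme $G$ of finite presentation over an arbitrary
ring $A$ and a $G$--torsor $X$, we show that $X(A\ls)=X(A\lp)\,G(A\ps)$.
Hence $H^1(A,G)\to H^1(A\ls,G)$ is injective, which extends a theorem of
Florence and Gille from fields to rings. For smooth $G$, it follows that the
affine grassmannian is a presheaf quotient. We also show that their theorem
fails for homogeneous spaces over imperfect fields.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $A$ be a ring and let $G$ be an affine $A$--group scheme of finite
presentation. When $A=k$ is a field, Florence and Gille proved that a
$G$--torsor with a $k\ls$--point has a $k$--point \cite[th.~5.4]{FG}. They
left two questions open: can the field be replaced by a ring, and can the
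torsor be replaced by a homogeneous space? Our main result answers the first
one.

\begin{theorem}[see Theorem \ref{thm_main} and Corollary \ref{cor_inj}]
For every $G$--torsor $X$ we have
\[
X\bigl(A\ls\bigr)=X\bigl(A\lp\bigr)\cdot G\bigl(A\ps\bigr).
\]
In particular $X(A\ls)\neq\emptyset$ implies $X(A)\neq\emptyset$, and the map
$H^1(A,G)\to H^1(A\ls,G)$ is injective.
\end{theorem}

There is no assumption on $A$, and $G$ need not be reductive, smooth, flat or
linear. The triviality of the kernel was known for $\GL_n$ and for tori
(Bouthier--\v Cesnavi\v cius \cite{BC}), and for wound groups and certain
commutative groups \cite[\S4]{FG}. For reductive $G$, \v Cesnavi\v cius
\cite{C} proved it when $A$ is semilocal, and also when $G$ is totally
isotropic, in which case he obtained the description by polynomial loops as
well. This rests on work of \v Cesnavi\v cius--Fedorov \cite{CF} and
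Panin--Stavrova \cite{PS} on torsors over $\mathbf P^1_A$. The results of
Bouthier--\v Cesnavi\v cius--Scavia \cite[\S1.5]{BCS} cover the case where $A$
is semilocal and $G$ comes from a smooth group over a subfield of $A$. The
problem of removing reductivity is raised again in \cite[\S2]{C}. As far as we
know, the theorem is new already for anisotropic reductive groups over a
general ring, and for general smooth affine groups over a local ring. It
implies that the affine grassmannian of any smooth affine $A$--group scheme
needs no sheafification (Corollary \ref{cor_gr}).

The second question has a positive answer in characteristic zero, due to
Florence \cite{F}. In general the answer is negative.

\begin{theorem}[see Theorem \ref{thm_homog}]
Let $k=k_0(a)$ be a rational function field of characteristic $p>0$. There is a
smooth homogeneous space $X$ of a smooth connected unipotent $k$--group such
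that $X(k\ls)\neq\emptyset$ and $X(k)=\emptyset$.
\end{theorem}

We follow a strategy familiar from the Grothendieck--Serre conjecture
\cite{FP,CF}. A point $x\in X(A\ls)$ defines a torsor over $\mathbf P^1_A$. For
$A$ local, one modifies it at infinity so that it becomes trivial on the closed
fiber, and one concludes by rigidity and Quillen patching \cite{Q}. The
modification has to be lifted from the residue field to $A$, and this is where
isotropy is used in \cite{CF}. Our main observation is that $x$ itself provides
enough liftable modifications, namely the products
$x(\phi_0)x(\phi_1)^{-1}\cdots x(\phi_{2r})$ of its reparametrizations. The
idea of comparing a loop with its reparametrizations comes from the residues of
\cite{FG}. We use neither the theorem of \cite{FG} nor pseudo-reductive groups.

We do not treat group schemes which are not affine (over a field they are
covered by \cite{FG}), or not of finite presentation.

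\section{Words and opposite loops}

\subsection{Notations and conventions}
Rings are commutative and unital. Until the end of \S\ref{sec_main}, $G$ is an
affine $A$--group scheme of finite presentation and $X$ is a
\emph{pseudo-torsor} under $G$. By this we mean an affine $A$--scheme of finite
presentation with a right action of $G$ such that $X\times G\to X\times X$,
$(x,g)\mapsto(x,xg)$, is an isomorphism. For $x,y\in X(R)$, we write $x^{-1}y$
for the element of $G(R)$ sending $x$ to $y$. Torsors are taken for the fppf
topology; they are pseudo-torsors by descent.

A \emph{loop} is an element of $X(A\ls)$. For $y\in X(A\lp)$ we put
$y^*=y(t^{-1})$. Since $G$ is affine, we have $G(A\lp)\cap G(A\ps)=G(A[t])$.

If $k$ is a field, we put $K=k\ls$ and $O=k\ps$. For sets of $K$--points,
``open'' refers to the $t$--adic topology and ``dense'' to the Zariski topology
over $K$. Reductive groups are connected.

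\subsection{Words}
We put $\Phi(A)=\bigcup_{n\geq1}t^nA\ps^\times$. Each $\phi\in\Phi(A)$ defines
a \emph{substitution} $t\mapsto\phi$, which is an endomorphism of the
$A$--algebra $A\ls$. We denote by $x(\phi)$ the image of a loop $x$. A
\emph{word} in $x$ is a loop of the form
\begin{equation}\label{eq_word}
x(\phi_0)\,x(\phi_1)^{-1}x(\phi_2)\cdots x(\phi_{2r-1})^{-1}x(\phi_{2r}),
\qquad r\geq0,\quad\phi_i\in\Phi(A).
\end{equation}
A non-empty set of loops is \emph{stable} if it is closed under substitutions
and under $(a,b,c)\mapsto ab^{-1}c$. The set $W(x)$ of words in $x$ is stable.
If $A$ is local with residue field $k$, the map $\Phi(A)\to\Phi(k)$ is onto, so
that
\begin{equation}\label{eq_lift}
W(x)\longrightarrow W(x_k)\quad\text{is onto}.
\end{equation}

\begin{lemma}\label{lem_sigma}
Let $V$ be a finite dimensional vector space over a field $k$ and let $\sigma$
be the substitution $t\mapsto t^2+t^3$. A $K$--subspace $L\subset V\otimes_kK$
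such that $\sigma(L)\subset L$ is defined over $k$.
\end{lemma}

\begin{proof}
With respect to a basis of $V$, the reduced echelon basis of $L$ is fixed by
$\sigma$. Since $\sigma$ doubles valuations, its fixed field is $k$.
\end{proof}

\begin{lemma}\label{lem_closure}
Assume that $A=k$ is a field. Let $x$ be a loop and put $\Xi=W(x)$. Let
$Y\subset X$ and $H\subset G$ be the smallest closed $k$--subschemes such that
$\Xi\subset Y(K)$ and $\Xi^{-1}\Xi\subset H(K)$. Then $H$ is a smooth connected
subgroup, $Y$ is an $H$--torsor, and $\Xi$ is dense in $Y_K$.
\end{lemma}

\begin{proof}
Let $V\subset k[X]$ be a finite dimensional subspace. By Lemma
\ref{lem_sigma}, the $K$--span in $V^\vee\otimes K$ of the evaluations at the
points of $\Xi$ is defined over $k$. Hence the ideal of $\Xi$ in $K[X]$ is
defined over $k$, which means that $\Xi$ is schematically dense in $Y_K$. In
the same way the group $\Xi^{-1}\Xi$ is schematically dense in $H_K$. It follows
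that $H$ is a smooth subgroup, that $YH\subset Y$ and that $Y^{-1}Y\subset H$.
So $Y$ is an $H$--torsor. The $K$--points of the finite \'etale scheme $Y/H^0$
are $k$--points, hence are fixed by substitutions. All words in $x$ therefore
have the same image in $Y/H^0$, and $H=H^0$ by density.
\end{proof}

We call $(Y,H)$ the \emph{envelope} of $x$.

\subsection{Opposite loops}

\begin{definition}
Two loops $x,z\in X(A\ls)$ are \emph{opposite} if there is $y\in X(A\lp)$ such
that
\[
y^{-1}x\in G(A\ps)\qquad\text{and}\qquad(y^*)^{-1}z\in G(A\ps).
\]
Such a $y$ is called a \emph{link}. It is \emph{normalized} if
$(y^{-1}x)(0)=1$.
\end{definition}

Being opposite depends only on the cosets $xG(A\ps)$ and $zG(A\ps)$. One may
think of $x$ and $z$ as gluing data at $0$ and $\infty$ for a torsor over
$\mathbf P^1_A$, and of $y$ as a section of that torsor.

\begin{lemma}\label{lem_F}
Let $x,z$ be loops. The functor $F$ which sends an $A$--algebra $B$ to the set
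of normalized links between $x_B$ and $z_B$ is an affine $A$--scheme of finite
presentation, and $F\to\Spec(A)$ is a monomorphism. We have
$F(B)\neq\emptyset$ if and only if $x_B$ and $z_B$ are opposite.
\end{lemma}

\begin{proof}
The links over $B$, if there are any, form a coset of
$G(B[t])\cap G(B[t^{-1}])=G(B)$, so exactly one of them is normalized.

We embed $X$ and $G$ in affine spaces. If $f$ is a coordinate on $X$, we have
$f(xg)=\sum_jf_j(x)h_j(g)$ for finitely many fixed functions $f_j,h_j$. Hence
the pole order of $f(xg)$, for $g\in G(B\ps)$, is bounded independently of $B$
and $g$. The same holds for $z$. There is thus an integer $d$ such that the
coordinates of any link $y$ involve only the $t^i$ with $|i|\leq d$. The
conditions on their coefficients are the following: $y$ lies in $X$, the
coordinates of $y^{-1}x$ and $(y^*)^{-1}z$ have no polar part, and
$(y^{-1}x)(0)=1$. These are finitely many polynomial equations over $A$.
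\end{proof}

\section{The case of perfect fields}

In this section $k$ is a perfect field and $H$ is a smooth connected affine
$k$--group with Lie algebra $\gh$. For a stable set $\Xi\subset H(K)$ we put
$\Gamma=\Xi\,\Xi^{-1}$. This is a subgroup which is closed under substitutions,
and $\Xi=\Gamma\xi$ for each $\xi\in\Xi$. Our aim is the following statement.

\begin{proposition}\label{prop_field}
Let $\Xi\subset H(K)$ be stable and dense. Then each $g\in\Xi$ is opposite to
an element of $\Xi$.
\end{proposition}

\subsection{The open case}
For reductive $H$ we use the Cartan decomposition: each element of $H(K)$ lies
in $H(O)\mu(t)H(O)$ for a $k$--homomorphism $\mu:\GG_m\to H$ which is unique up
to $H(k)$--conjugacy (see for example \cite[th.~6.2.2]{BCS}). The contraction
argument below is classical, compare \cite{Pr}.

\begin{lemma}\label{lem_open}
Proposition \ref{prop_field} holds if $H$ is reductive and $\Xi$ is open.
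\end{lemma}

\begin{proof}
We put $C_n=\ker\bigl(H(O)\to H(O/t^n)\bigr)$. The groups $\Xi\,\Xi^{-1}$ and
$\Xi^{-1}\Xi$ are open, so they contain some $C_n$, and $C_n\Xi C_n=\Xi$. After
conjugating $\mu$, the Cartan decomposition gives
\[
g=a\,\mu(t)\,c\,b,\qquad a,b\in C_1,\quad c\in H(k).
\]
For $m\geq n$ we have $g(t^m)\in\Xi$ and $a(t^m),b(t^m)\in C_n$, whence
$\mu(t)^mc\in\Xi$. Taking $m=n$ and $m=n+1$, we get $\mu(t)\in\Gamma$ and then
$c\in\Xi$.

We consider the subgroups $U=U_H(\mu)$ and $P=P_H(-\mu)$. The product map
$U\times P\to H$ is an open immersion, and the variety $U$ is an affine space
\cite[2.1.8, 2.1.10]{CGP}. For $u\in U(K)$, the elements
$\mu(t)^mu\mu(t)^{-m}$ tend to $1$ as $m\to+\infty$. Since $\Gamma$ is open and
contains $\mu(t)$, we obtain $U(K)\subset\Gamma$.

As $a\in C_1$, we have $a\in U(O)P(O)$. Moreover
$\mu(t)^{-1}P(O)\mu(t)\subset H(O)$. Hence $g\in u\,\mu(t)H(O)$ for some
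$u\in U(O)$. This is an open condition on $u$, so we can take $u\in U(k[t])$.
Then $y=u\,\mu(t)\,c$ belongs to $H(k\lp)$ and satisfies $y^{-1}g\in H(O)$.
Thus $g$ is opposite to $y^*=u(t^{-1})\mu(t)^{-1}c$, which lies in
$\Gamma c=\Xi$.
\end{proof}

\subsection{Logarithmic derivatives}
A dense stable set need not be open, as the example of $H(k(\!(t^p)\!))$ in
characteristic $p$ shows. As in Pink's study of compact subgroups \cite{Pi},
the remedy is to pass to an inseparable cover.

Let $\Xi$ be stable and dense. For $\xi\in H(K)$ we put
$\delta(\xi)=\frac{d\xi}{dt}\,\xi^{-1}\in\gh\otimes K$. Consider the $K$--span
of the vectors
\begin{equation}\label{eq_span}
\Ad(\gamma)\,\delta(\xi),\qquad\gamma\in\Gamma,\quad\xi\in\Xi.
\end{equation}
We have $\delta(\sigma\xi)=(2t+3t^2)\,\sigma(\delta(\xi))$, and
$2t+3t^2\neq0$ in every characteristic. By Lemma \ref{lem_sigma}, the span is
$\gl_K=\gl\otimes K$ for a subspace $\gl\subset\gh$. Since $\Gamma$ is dense,
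$\gl$ is stable under $\Ad(H)$; in particular it is an ideal.

By a \emph{cover} of $(H,\Xi)$ we mean a purely inseparable $k$--isogeny
$f:\widetilde H\to H$, with $\widetilde H$ smooth, such that
$\Xi\subset f(\widetilde H(K))$. Such an $f$ is injective on $K$--points, and
$f^{-1}(\Xi)$ is stable and dense in $\widetilde H(K)$.

\begin{lemma}\label{lem_lie}
{\rm(1)} If $\gl=\gh$, then $\Xi$ is open.

{\rm(2)} If $k$ has characteristic $p>0$ and $\gl\neq\gh$, then $(H,\Xi)$ has a
cover of degree $>1$.
\end{lemma}

\begin{proof}
(1) For $\gamma\in\Gamma$ and $\xi\in\Xi$, consider the map
\[
t^2O\longrightarrow\Gamma,\qquad
s\longmapsto\gamma\,\xi(t+s)\,\xi(t)^{-1}\gamma^{-1}.
\]
It is $K$--analytic by Taylor's formula with divided derivatives. It sends $0$
to $1$, and its derivative at $0$ is \eqref{eq_span}. We choose $\dim H$ such
maps whose derivatives form a basis of $\gh\otimes K$, and apply the inverse
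function theorem \cite[part II, III.9]{Se} to their product. This shows that
$\Gamma$ contains a neighborhood of $1$.

(2) We first check that $\gl$ is a $p$--Lie subalgebra. We embed $H$ in
$\GL_n$ and let $\partial=d/dt$ act on $K^n$. For $\xi\in\Xi$ and
$v=\delta(\xi)$ we have $\xi\partial\xi^{-1}=\partial-v$. As $\partial^p=0$, we
get $(\partial-v)^p=0$. By Jacobson's formula, $v^p$ is then a linear
combination of iterated brackets of $\partial$ and $v$. These lie in $\gl_K$,
because $\gl_K$ is a Lie algebra and $[\partial,\gl_K]\subset\gl_K$. So the
$p$--th powers of the vectors \eqref{eq_span} lie in $\gl_K$. By Jacobson's
formula again, $\gl_K$ is closed under $p$--th powers.

Let $L\subset H$ be the normal subgroup of height $\leq1$ with Lie algebra
$\gl$ \cite[II.7.4]{DG} and let $\rho:H\to H/L$ be the quotient map. Since $k$
is perfect, we can write $H/L=\widetilde H^{(p)}$, and the relative Frobenius
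of $H$ factors as $\mathrm{Fr}_H=f^{(p)}\circ\rho$. Here $f:\widetilde H\to H$
is a purely inseparable isogeny of smooth groups, of degree
$p^{\dim(\gh/\gl)}$. For $\xi\in\Xi$ we have $\delta(\rho(\xi))=0$, so the
coordinates of $\rho(\xi)$ lie in $k(\!(t^p)\!)=K^p$. Hence
$\rho(\xi)=\mathrm{Fr}_{\widetilde H}(\widetilde\xi)$ for some
$\widetilde\xi\in\widetilde H(K)$. It follows that
$\mathrm{Fr}_H(\xi)=\mathrm{Fr}_H(f(\widetilde\xi))$, so that
$\xi=f(\widetilde\xi)$.
\end{proof}

\subsection{The reductive case}

\begin{lemma}\label{lem_red}
Proposition \ref{prop_field} holds if $H$ is reductive.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_r$ be the almost $k$--simple factors of the derived group and
let $\pi_i:H\to H_i^{\rm ad}$ be the projections. We call $H_i$ \emph{integral}
if $\pi_i(\Xi)\subset H_i^{\rm ad}(O)$. Let $N$ be the smooth normal subgroup
generated by the maximal central torus and the integral factors. The
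conjugation action of $H$ on $N$ factors through the product of the
$H_i^{\rm ad}$ with $H_i$ integral, so $\Xi$ normalizes $N(O)$. Therefore
$\Xi N(O)$ is stable. It has the same image as $\Xi$ in $H(K)/H(O)$, so we may
replace $\Xi$ by $\Xi N(O)$ and assume that
\[
N(O)\subset\Gamma.
\]

\noindent\emph{Case of characteristic zero.}
For $h\in N(O)$ and $\xi\in\Xi$, the vector
$\delta(h)=\delta(h\xi)-\Ad(h)\delta(\xi)$ lies in $\gl_K$. Taking values at
$t=0$, we get $\Lie(N)\subset\gl$. If $H_i$ is not integral, some $\pi_i(\xi)$
is not constant, so $d\pi_i(\gl)\neq0$. Since $\Lie(H_i)$ is simple and $\gl$
is an ideal, we get $\Lie(H_i)\subset\gl$. Thus $\gl=\gh$, and we conclude by
Lemmas \ref{lem_lie}.(1) and \ref{lem_open}.

\smallskip
\noindent\emph{Case of characteristic $p$.}

\begin{claim}
The degrees of the covers of $(H,\Xi)$ are bounded.
\end{claim}

Let $f:\widetilde H\to H$ be a cover; the group $\widetilde H$ is reductive.
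Put $\widetilde N=f^{-1}(N)_{\rm red}$, which is a smooth group. Each element
of $N(O)\subset\Gamma$ lifts to $\widetilde N(K)$, hence to $\widetilde N(O)$
since $f$ is finite. Reducing modulo $t^2$, we see that
$\Lie(\widetilde N)\to\Lie(N)$ is onto. So the purely inseparable isogeny
$\widetilde N\to N$ is an isomorphism.

We now extend scalars to $\ol k$ and fix a maximal torus $T$ of $H$. Let
$\Lambda\subset X_*(T)$ be the cocharacter lattice of $f^{-1}(T)_{\rm red}$.
For each root $\alpha$, let $q_\alpha$ be the degree of $f$ on the
corresponding root group. Then $\alpha|_\Lambda$ is $q_\alpha$ times a root of
$\widetilde H$ \cite[\S9.6]{Sp}. Restricting $f$ to the big cell gives
\[
\deg(f)=[X_*(T):\Lambda]\cdot\prod_\alpha q_\alpha.
\]
Let $\Lambda_0\subset X_*(T)$ be generated by the cocharacters with values in
$N$ and by all $\mu$ such that $H(\ol k\ps)\mu(t)H(\ol k\ps)$ meets $\Xi$. It
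is stable under the Weyl group and does not depend on $f$. We have
$\Lambda_0\subset\Lambda$, by the isomorphism $\widetilde N\cong N$ and by the
Cartan decompositions of $\widetilde H$ and $H$.

If $H_i$ is not integral, some $\xi\in\Xi$ has a non-integral component in one
geometric simple factor of $H_i^{\rm ad}$, hence in all of them by Galois
conjugation. The corresponding $\mu$ is non-trivial in each of these factors.
The Weyl group of an irreducible root system acts irreducibly on the span of
the coroots, so $\Lambda_0\otimes\mathbb Q$ contains the coroots of $H_i$.
Therefore $\Lambda_0$ has finite index in $X_*(T)$. This bounds
$[X_*(T):\Lambda]$. It also bounds $q_\alpha$, which divides
$\langle\alpha,\lambda\rangle$ for all $\lambda\in\Lambda_0$. The Claim is
proved.

\smallskip
Let $f:\widetilde H\to H$ be a cover of maximal degree. Then
$(\widetilde H,f^{-1}(\Xi))$ has no cover of degree $>1$, so $f^{-1}(\Xi)$ is
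open by Lemma \ref{lem_lie}. By Lemma \ref{lem_open}, the lift of $g$ is
opposite to an element of $f^{-1}(\Xi)$. It remains to apply $f$.
\end{proof}

\subsection{The unipotent radical}
Since $k$ is perfect, the unipotent radical of $H$ is defined and split over
$k$, and the image of $\Xi$ in the reductive quotient is stable and dense. So
Proposition \ref{prop_field} follows from Lemma \ref{lem_red} and the next
lemma.

\begin{lemma}
Let $U$ be a split unipotent normal subgroup of $H$. Two loops $g,z\in H(K)$
whose images in $H/U$ are opposite are themselves opposite.
\end{lemma}

\begin{proof}
We use induction on $\dim U$ and may assume $U\neq1$. The map
$H(R)\to(H/U)(R)$ is onto for every $k$--algebra $R$. Hence there are
$y\in H(k\lp)$ and $u,v\in U(K)$ such that $g\in yuH(O)$ and $z\in y^*vH(O)$.
It is enough to show that $u$ and $v$ are opposite in $U$. We choose a split
normal subgroup $U'\subset U$ with $U/U'\cong\GG_a$. Any two loops in $\GG_a$
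are opposite, since the polar parts of a Laurent polynomial at $0$ and $\infty$
can be prescribed. We conclude by the induction hypothesis for $U'\subset U$.
\end{proof}

\section{The case of local rings}

In this section $A$ is local with maximal ideal $\gm$ and residue field $k$. We
fix a loop $x\in X(A\ls)$ and denote by $(Y,H)$ the envelope of $x_k$. We want
to lift links from $k$ to $A$. Since $G$ is not assumed to be smooth, or even
flat, there are obstructions to lifting points. We can control them above $Y$
and $H$.

\subsection{An obstruction class}\label{subsec_obs}
Assume given a non-zero $\varepsilon\in\gm$ with $\gm\varepsilon=0$. For an
$A$--algebra $R$ we put
\[
\ol R=R/\varepsilon R,\qquad R_0=R/\Ann_R(\varepsilon).
\]
Then $R_0$ is a $k$--algebra and a quotient of $\ol R$, and multiplication by
$\varepsilon$ identifies it with $\varepsilon R$. The image over $R_0$ of a
point over $R$ or $\ol R$ is indicated by a subscript $0$.

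\begin{lemma}\label{lem_univ}
Let $R$ be an $A$--algebra and let $y_0\in Y(R_0)$. Among the pairs $(S,\eta)$,
where $S$ is an $R$--algebra and $\eta\in X(S)$ satisfies $\eta_0=y_0$ in
$X(S_0)$, there is an initial one. For that pair, $R_0\to S_0$ is an
isomorphism. The same holds with $(G,H)$ in place of $(X,Y)$.
\end{lemma}

\begin{proof}
We put $C=R\otimes_AA[X]$ and let $\gn$ be the kernel of the surjection
$C\to R_0$ defined by $y_0$. Then $S=C/\varepsilon\gn$, with its tautological
point, is initial, and $S_0=C/(\gn+\Ann_C(\varepsilon))$. So we have to show
that $\Ann_C(\varepsilon)\subset\gn$.

Let $c=\sum r_i\otimes f_i$ be killed by $\varepsilon$. For $w\in W(x)$ and
$j\in\mathbb Z$, let $\lambda_{w,j}:A[X]\to A$ be the $A$--linear form sending
$f$ to the coefficient of $t^j$ in $f(w)$. We have
$\varepsilon\sum r_i\lambda_{w,j}(f_i)=0$ in $R$, that is,
$\sum r_i\lambda_{w,j}(f_i)=0$ in $R_0$. By \eqref{eq_lift}, the common kernel
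of the reductions of the $\lambda_{w,j}$ modulo $\gm$ is the ideal of $Y$ in
$k[X_k]$. Hence the image of $c$ in $R_0\otimes_kk[Y]$ is zero, and $c\in\gn$.
For $(G,H)$ we use $W(x)^{-1}W(x)$ instead of $W(x)$.
\end{proof}

\begin{lemma}\label{lem_obs}
There is a finite dimensional $k$--vector space $V$ with the following
property. To each $\ol y\in X(\ol R)$ with $y_0\in Y(R_0)$, and to each
$\ol a\in G(\ol R)$ with $a_0\in H(R_0)$, one can attach classes
$\omega(\ol y),\omega(\ol a)\in V\otimes_kR_0$ such that:
\begin{enumerate}
\item[\rm(i)] $\omega$ is functorial in the $A$--algebra $R$;
\item[\rm(ii)] a point lifts to $R$ if and only if its class is zero;
\item[\rm(iii)] $\omega(w\ol a)=\omega(\ol a)$ for each $w\in X(R)$ with
$w_0\in Y(R_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $A[G]=P/\mathfrak a$ with $P=A[T_1,\dots,T_n]$, the unit section being
the origin. We view $k$ as a $P$--module through the origin. Let $V$ be the
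cokernel of
\[
k^n\longrightarrow\Hom_P(\mathfrak a,k),\qquad
v\longmapsto\bigl(f\mapsto df_0(v)\bigr).
\]
Let $c\in G(\ol R)$ with $c_0=1$, and lift it to $\widetilde c\in R^n$. The map
$\mathfrak a\to\varepsilon R\cong R_0$, $f\mapsto f(\widetilde c)$, is an
element of $\Hom_P(\mathfrak a,k)\otimes R_0$, because $\mathfrak a$ is
finitely generated. Replacing $\widetilde c$ by $\widetilde c+\varepsilon v$
adds the map $f\mapsto df_0(v)$. We get a class $o(c)\in V\otimes R_0$ which is
functorial in $R$ and vanishes exactly when $c$ lifts to $G(R)$.

Given $\ol y$, we take the initial pair $(S,\eta)$ of Lemma \ref{lem_univ} and
put
\[
\omega(\ol y)=o(\eta^{-1}\ol y)\in V\otimes S_0=V\otimes R_0.
\]
We define $\omega(\ol a)$ in the same way. By the universal property, for
\emph{every} pair $(S',\eta')$ as in Lemma \ref{lem_univ} we have
\begin{equation}\label{eq_any}
\omega(\ol y)=o(\eta'^{-1}\ol y)\quad\text{in }V\otimes S'_0.
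\end{equation}
Given $R\to R'$, we apply this to the initial pair over $R'$ and get (i).

Since $\varepsilon R\to\varepsilon S$ is bijective, we have
$R=\ol R\times_{\ol S}S$. So $\ol y$ lifts to $X(R)$ if and only if its image
in $X(\ol S)$ lifts to $X(S)$, that is, if and only if $\eta^{-1}\ol y$ lifts
to $G(S)$. This is (ii). Finally, let $(S,\alpha)$ be the initial pair for
$a_0$. Formula \eqref{eq_any} for the pair $(S,w\alpha)$ gives
$\omega(w\ol a)=o(\alpha^{-1}\ol a)=\omega(\ol a)$.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop_rigid}
Let $z\in W(x)$. If $x_k$ and $z_k$ are opposite as loops in the $H$--torsor
$Y$, then $x$ and $z$ are opposite.
\end{proposition}

\begin{proof}
We must show that the monomorphism $F\to\Spec(A)$ of Lemma \ref{lem_F} is an
isomorphism. By faithfully flat descent we may assume that $A$ is henselian.
Since $F$ is separated and quasi-finite, it is the disjoint union of a finite
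$A$--scheme $F_1$ and of a scheme with empty closed fiber
\cite[18.5.11]{EGA}. A finite monomorphism is a closed immersion. So
$F_1=\Spec(A/J)$, where $J$ is finitely generated, and $J\subset\gm$ because
$F(k)\neq\emptyset$.

Suppose that $J\neq0$. By Nakayama's lemma there is an ideal $J'\subset J$ with
$J/J'\cong k$. Replacing $A$ by $A/J'$, we may assume that $J=A\varepsilon$
with $\varepsilon$ as in \S\ref{subsec_obs}. It is enough to show that
$F(A)\neq\emptyset$: a section of $F$ factors through $F_1$, which forces
$J=0$.

For $R=A\lp$, $A\ps$ or $A\ls$, the rings $\ol R$ and $R_0$ are the
corresponding rings over $\ol A$ and over $k$. Let $\ol y\in X(\ol A\lp)$ be
the normalized link over $\ol A$. We write
\[
\ol y=x\,\ol a,\qquad\ol y^{\,*}=z\,\ol b,\qquad
\ol a,\ol b\in G(\ol A\ps),\qquad\ol a(0)=1.
\]
By our assumption and the uniqueness of the normalized link over $k$, the point
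$y_0$ lies in $Y$ and the points $a_0,b_0$ lie in $H$. Lemma \ref{lem_obs}
applies, and the Laurent polynomial $\omega(\ol y)\in V\otimes k\lp$ satisfies
\[
\omega(\ol y)=\omega(\ol a)\in V\otimes tO,\qquad
\omega(\ol y)^*=\omega(\ol b)\in V\otimes O.
\]
Here $\omega(\ol a)$ vanishes at $t=0$ because $\ol a(0)=1$ lifts. Hence the
three classes are zero, and there are lifts $y\in X(A\lp)$ and $a,b\in G(A\ps)$.

The kernel of $G(R)\to G(\ol R)$ is $\mathfrak g\otimes_kR_0$, functorially in
$R$, where $\mathfrak g=\Lie(G_k)$. So $e_1=y^{-1}xa$ and $e_2=(y^*)^{-1}zb$
belong to $\mathfrak g\otimes K$. We choose $e\in\mathfrak g\otimes k\lp$ such
that $e_1-e$ and $e_2-e^*$ lie in $\mathfrak g\otimes O$. Then $ye$ is a link
between $x$ and $z$, and $F(A)\neq\emptyset$.
\end{proof}

\subsection{The local statement}

\begin{theorem}\label{thm_local}
Over a local ring, each loop $x$ is opposite to a word in $x$.
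\end{theorem}

\begin{proof}
\emph{Case of a finite or algebraically closed field.}
Since $H$ is smooth and connected, the $H$--torsor $Y$ is trivial (by Lang's
theorem if $k$ is finite). Proposition \ref{prop_field}, applied to
$\Xi=W(x)$, provides a word which is opposite to $x$ in $Y$.

\smallskip
\noindent\emph{Case of an infinite field.}
By the first case, some word \eqref{eq_word} with $\phi_i\in\Phi(\ol k)$ is
opposite to $x_{\ol k}$ in the envelope of $x_{\ol k}$. This word depends
continuously on the $\phi_i$, and the orbits of the group of integral points
are open. So we may assume that $\phi_i=t^{n_i}\psi_i$, where $\psi_i$ is a
polynomial of degree $\leq d$ with $\psi_i(0)\neq0$. The tuples $(\psi_i)$ of
this kind are parametrized by the $k$--variety
$M=(\GG_m\times\Aff^d)^{2r+1}$, over which there is a universal word $z$. Let
$F\to M$ be the monomorphism attached to $x$ and $z$ by Lemma \ref{lem_F}. By
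Proposition \ref{prop_rigid}, it has a section over the local ring of
$M_{\ol k}$ at our tuple. Its image therefore contains a non-empty Zariski open
subset of $M$, and hence a $k$--point. The fiber of $F$ at that point is a
non-empty monomorphism to $\Spec(k)$, so it is $\Spec(k)$. The corresponding
word is opposite to $x$.

\smallskip
\noindent\emph{General case.}
We apply the case of fields to the loop $x_k$ in the $H$--torsor $Y$, lift the
resulting word by \eqref{eq_lift}, and use Proposition \ref{prop_rigid}.
\end{proof}

\section{Torsors over rings}\label{sec_main}

\subsection{The main result}

\begin{theorem}\label{thm_main}
Let $A$ be a ring, let $G$ be an affine $A$--group scheme of finite
presentation, and let $X$ be a pseudo-torsor under $G$. Then
\[
X(A\ls)=X(A\lp)\cdot G(A\ps).
\]
In particular, if $X(A\ls)\neq\emptyset$, then $X(A)\neq\emptyset$.
\end{theorem}

\begin{proof}
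Let $x$ be a loop. Let $I$ be the set of $f\in A$ for which there is
$y\in X(A_f\lp)$ such that
\begin{equation}\label{eq_norm}
y^{-1}x\in G(A_f\ps)\qquad\text{and}\qquad(y^{-1}x)(0)=1.
\end{equation}
Let $\gm$ be a maximal ideal. Theorem \ref{thm_local} provides such a $y$ over
$A_\gm$, and this $y$ is defined over some $A_f$ with $f\notin\gm$. Condition
\eqref{eq_norm} is the vanishing of finitely many elements of $A_f$. They
vanish in $A_\gm$, hence after inverting one more element outside $\gm$. So
$I\not\subset\gm$.

We now show that $I$ is an ideal. Clearly $AI\subset I$. Let $f,g\in I$, with
associated points $y_f,y_g$. To prove that $f+g\in I$, we may replace $A$ by
$A_{f+g}$ and assume that $Af+Ag=A$. The element $y_f^{-1}y_g$ lies in
$G(A_{fg}[t])$ and is equal to $1$ at $t=0$. By Lemma \ref{lem_quillen}, it is
a product $\theta_1\theta_2$, where $\theta_1\in G(A_f[t])$ and
$\theta_2\in G(A_g[t])$ are equal to $1$ at $t=0$. Then $y_f\theta_1$ and
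$y_g\theta_2^{-1}$ glue to a point of $X(A\lp)$. It satisfies \eqref{eq_norm}
over $A$, since this is a local condition.

Thus $I=A$, which is the first assertion. Evaluation at $t=1$ gives the second.
\end{proof}

\subsection{Applications}

\begin{corollary}\label{cor_inj}
{\rm(1)} The map $H^1(A,G)\to H^1(A\ls,G)$ is injective.

{\rm(2)} Let $G$ act on a separated $A$--scheme $Z$ locally of finite type. Two
points of $Z(A)$ which are conjugate under $G(A\ls)$ are conjugate under
$G(A)$.
\end{corollary}

\begin{proof}
(1) For two $G$--torsors $X_1,X_2$, we apply the theorem to
$\mathrm{Isom}_G(X_1,X_2)$. It is a torsor under $\mathrm{Aut}_G(X_1)$, which
is affine of finite presentation by descent.

(2) The diagonal of $Z$ is a closed immersion of finite presentation. So the
transporter from one point to the other is affine of finite presentation, and
so is the stabilizer under which it is a pseudo-torsor.
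\end{proof}

Stabilizers are usually not flat. So (2) uses the theorem for non-flat groups,
even when $G=\GL_n$.

\begin{corollary}\label{cor_gr}
Assume that $G$ is smooth and affine over $A$.

{\rm(1)} The map $H^1(A\ps,G)\to H^1(A\ls,G)$ is injective.

{\rm(2)} Let $\mathcal Q_G$ be the affine grassmannian, that is, the fppf sheaf
associated with $B\mapsto G(B\ls)/G(B\ps)$. For each $A$--algebra $B$ we have
\[
\mathcal Q_G(B)=G(B\ls)/G(B\ps)=G(B\lp)/G(B[t]).
\]

{\rm(3)} A $G$--torsor over $A[t]$ which is trivial over $A\lp$ is trivial.
\end{corollary}

\begin{proof}
(1) Let $E$ be a torsor over $A\ps$. The scheme of isomorphisms between $E$ and
the pullback of $E|_{t=0}$ is smooth and affine, and it has a point modulo $t$.
So it has an $A\ps$--point. Hence $E$ comes from $A$, and Corollary
\ref{cor_inj} applies.

(2) By \cite[\S1]{C}, $\mathcal Q_G(B)$ classifies the $G$--torsors over $B\ps$
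equipped with a trivialization over $B\ls$. These torsors are trivial by (1),
whence the first equality. The second one is Theorem \ref{thm_main} for $X=G$.

(3) Let $E$ be the torsor and let $e\in E(A\lp)$. By (1) there is
$e'\in E(A\ps)$. We write $e^{-1}e'=yh$ with $y\in G(A\lp)$ and $h\in G(A\ps)$.
Then $ey=e'h^{-1}$ lies in $E(A\lp)\cap E(A\ps)=E(A[t])$.
\end{proof}

Smoothness cannot be dropped in (1), even over a field \cite[\S7.2]{FG}.

\section{A counterexample for homogeneous spaces}

Let $k_0$ be a field of characteristic $p>0$, let $k=k_0(a)$ with $a$
transcendental, and let $q\geq4$ be a power of $p$. We use wound unipotent
groups with few rational points, as studied by Oesterl\'e \cite{Oe}. We
assemble them into a Heisenberg group, in the spirit of Gabber's
non-commutative wound group \cite[app.~B]{CGP}.

\subsection{Two unipotent groups}
For $d=1,2$ and each $k$--algebra $R$, we put
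\[
U_d(R)=\Bigl\{u=u_0+u_1T+\dots+u_dT^d\in R[T]\ \Big|\
u_0=\sum_{i=0}^da^iu_i^q\Bigr\}.
\]
Both sides of the equation define ring homomorphisms $R[T]\to R$. Hence $U_d$
is a group under addition, and the product of polynomials maps $U_1\times U_1$
to $U_2$. The map $(u_1,\dots,u_d):U_d\to\Aff^d$ is \'etale and onto. Over
$\ol k$, the functions $\sum a^{i/q}u_i$ and $u_2,\dots,u_d$ identify $U_d$
with $\Aff^d$. So $U_d$ is smooth and connected.

\begin{lemma}\label{lem_points}
Each $u\in U_d(k)$ is a constant polynomial.
\end{lemma}

\begin{proof}
Since $U_1\subset U_2$, we may assume $d=2$. Let $D_1,D_2$ be the first two
divided derivatives of $k/k_0$ with respect to $a$. They are $k^q$--linear
because $q>2$. From $u_0=u_0^q+au_1^q+a^2u_2^q$ we get
\[
u_2^q=D_2u_0,\qquad u_1^q=D_1u_0-2aD_2u_0,\qquad
u_0^q=u_0-aD_1u_0+a^2D_2u_0.
\]
If $u_0$ had a pole of order $m\geq1$ at a point of $\Aff^1(\ol{k_0})$, the last
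identity would give $qm\leq m+2$, which is impossible. So $u_0\in k_0[a]$.
Comparing degrees in the same identity gives $u_0\in k_0$. Thus $u_1=u_2=0$.
\end{proof}

\subsection{The homogeneous space}
Let $G$ be the $k$--scheme of pairs of matrices
\[
M=\begin{pmatrix}1&u&w\\0&1&v\\0&0&1\end{pmatrix},\qquad
N=\begin{pmatrix}1&\alpha&\gamma\\0&1&\beta\\0&0&1\end{pmatrix},
\]
where $u,v\in U_1$, $w\in U_2$, and the scalars $\alpha,\beta,\gamma$ satisfy
\[
\alpha^p=u_1,\qquad\beta^p=v_1,\qquad\gamma^p=w_2.
\]
The matrices $M$ form a group. Replacing $(u,v,w)$ by $(u_1,v_1,w_2)$ defines a
homomorphism $M\mapsto M^{\rm top}$. The condition above says that
$M^{\rm top}$ is the image of $N$ under Frobenius, so $G$ is a unipotent
$k$--group. It is smooth, since $(\alpha,\beta,\gamma,w_1):G\to\Aff^4$ is
\'etale. It is connected, since $G\to U_1\times U_1\times U_2$ is a universal
homeomorphism.

We define
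\[
X=\bigl\{(\eta,\theta,y,z)\in U_1\times U_2\times\Aff^2\ \big|\
z^p+\eta_1y^p+\theta_2=a\bigr\}.
\]
We view a point of $X$ as a row $\rho=(1,\eta,\theta)$ together with a column
$c={}^t(z,y,1)$, and we put
\[
(M,N)\cdot(\rho,c)=(\rho M^{-1},Nc).
\]
This multiplies the row $(1,\eta_1,\theta_2)$ on the right by
$(M^{\rm top})^{-1}$, and the column ${}^t(z^p,y^p,1)$ on the left by
$M^{\rm top}$. Their product $z^p+\eta_1y^p+\theta_2$ is unchanged, so $G$ acts
on $X$.

\begin{theorem}\label{thm_homog}
The $k$--variety $X$ is a smooth homogeneous space of $G$, of dimension $4$. We
have $X(k\ls)\neq\emptyset$ and $X(k)=\emptyset$.
\end{theorem}

\begin{proof}
The map $(y,z,\eta_1,\theta_1):X\to\Aff^4$ is \'etale, so $X$ is smooth.
Consider a point of $X(\ol k)$. An element of $G(\ol k)$ with
$(u,v,w)=(\eta,0,\theta)$ moves it to a point with $\eta=\theta=0$, for which
necessarily $z=a^{1/p}$. The elements with $u=w=0$ preserve these conditions
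and translate $y$ by an arbitrary $\beta$. So $G(\ol k)$ acts transitively on
$X(\ol k)$. Since $G$ and $X$ are smooth, $G\times X\to X\times X$ is faithfully
flat.

A $k$--point of $X$ would satisfy $\eta_1=\theta_2=0$ by Lemma
\ref{lem_points}, hence $z^p=a$. This is impossible. On the other hand, put
$\eta_1=at^p$ and $\eta_0=\sum_{n\geq0}(a\eta_1^q)^{q^n}\in k\ps$. Then
$\eta=\eta_0+\eta_1T$ lies in $U_1(k\ps)$, and $(\eta,0,t^{-1},0)$ is a
$k\ls$--point of $X$.
\end{proof}

\begin{remarks}
(a) With $s=1/y$ and $z'=z/y$, we see that $X$ is birational to the smooth
variety $z'^p+\eta_1+(\theta_2-a)s^p=0$, on which the origin is a $k$--point.
Over a perfect field, a homogeneous space which is birational to a variety with
a smooth rational point has a rational point \cite{F}. So perfectness is needed
in that result too.

(b) The geometric stabilizers of $X$ are finite and contain $\alpha_p$. We do
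not know whether there is a counterexample with smooth stabilizers, or one with
$G$ reductive.
\end{remarks}

\section{Appendix: patching}

The following lemma is due to Quillen \cite{Q} for groups of units. We recall
the proof in order to make clear that flatness plays no role.

\begin{lemma}\label{lem_quillen}
Let $G$ be an affine $A$--group scheme of finite presentation and let
$f,g\in A$ satisfy $Af+Ag=A$. Each $\theta\in G(A_{fg}[t])$ with $\theta(0)=1$
is a product $\theta_1\theta_2$, where $\theta_1\in G(A_f[t])$,
$\theta_2\in G(A_g[t])$ and $\theta_1(0)=1$, $\theta_2(0)=1$.
\end{lemma}

\begin{proof}
We define $G$ in an affine space by finitely many equations $h_j$, with the
unit section at the origin. Let $B$ be an $A$--algebra, let $b\in B$, and let
$\psi\in G(B_b[Z])$ satisfy $\psi(0)=1$. For $m$ large, the coordinates of
$\psi(b^mZ)$ come from a tuple $c(Z)$ of elements of $ZB[Z]$. The polynomials
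$h_j(c(Z))$ have no constant term and are killed by a power of $b$. So
$h_j(c(b^{m'}Z))=0$ for $m'$ large. Hence, for all large $n$, $\psi(b^nZ)$ comes
from an element of $G(B[Z])$ which is equal to $1$ at $Z=0$.

We apply this to $\psi(T,Z)=\theta(T)^{-1}\theta(T+Z)$, once with
$(B,b)=(A_f[T],g)$ and once with $(B,b)=(A_g[T],f)$. For $n$ large, we write
$1=uf^n+vg^n$. Then
\[
\theta(t)=\psi(0,vg^nt)\cdot\psi(vg^nt,uf^nt)
\]
is the required factorization.
\end{proof}

\end{document}
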